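\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathbf{X}}

\title{A Short Proof of $2/3$-EFX for Seven Agents,\\ Three Values, and Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the division of indivisible goods among agents with additive valuations. Amanatidis, Filos-Ratsikas and Sgouritsa proved that a complete $2/3$-EFX allocation can be found in polynomial time if (a) there are at most seven agents, (b) the goods take at most three values, or (c) the values are described by a multigraph. We give a short, self-contained proof of all three statements. The new part concerns three values, which was by far the longest case. We stop improving a partial allocation as soon as its problematic goods can be handed to distinct unenvied agents. Until then, there are enough such goods for a standard exchange argument to make progress.
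\end{abstract}

\section{Introduction}

An allocation of indivisible goods is \emph{envy-free up to any good} (EFX) if no agent prefers a proper subset of another agent's bundle to her own bundle \cite{CKM+19}. For additive valuations, three well-known settings in which such allocations exist are those of three agents \cite{CGM24}, two possible values \cite{ABF+21}, and values described by a graph \cite{CFKS23}. The relaxation $\alpha$-EFX asks for the same comparisons up to a factor $\alpha$, and for several years the best factor known in general was $0.618$ \cite{AMN20}.

Amanatidis, Filos-Ratsikas and Sgouritsa \cite{AFS24} reached $2/3$ in a generalization of each of the three settings. Their proof uses an algorithm with nine update rules and, for three values, a second one with twelve. The analysis involves five modified envy graphs and a five-coordinate potential, and the three-value case alone takes more than a dozen lemmas. Here we obtain the same results with five rules in total and one modified envy graph.

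\subsection{Results and Techniques}

We reprove the following theorem, including its running time.

\begin{theorem}[\cite{AFS24}]\label{thm:main}
For non-negative additive valuations, a complete $2/3$-EFX allocation exists and can be computed in polynomial time in each of these cases:
\begin{itemize}
\item[-] the number of agents is at most seven (Theorem~\ref{thm:seven});
\item[-] the instance is a $3$-value instance (Theorem~\ref{thm:three});
\item[-] the instance is a multigraph instance (Theorem~\ref{thm:multi}).
\end{itemize}
\end{theorem}

\paragraph{Stable partial allocations.}
We keep the plan of \cite{AFS24}. A local search first builds bundles of at most two goods. What prevents us from completing this allocation are the \emph{contested} goods: unallocated goods that two or more agents value above half of their own bundles. The local search is short because it runs on a proxy valuation that discounts single goods, a device of Filos-Ratsikas, Kalantzis and Wang \cite{FKW26}. Every source of the resulting envy graph can take one contested good. For multigraphs and for seven agents, if the sources are too few for this, then one source can take all contested goods. Sections~\ref{sec:basic} and~\ref{sec:two} are thus a streamlined form of the arguments in \cite{AFS24}.

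\paragraph{Counting sources.}
For three values we take a different route. The algorithm of \cite{AFS24} preserves its invariants until every valuable good has been placed, and its extra graphs serve this purpose. We preserve ours only while the contested goods outnumber the sources. In that situation each source can be offered a different contested good, and the cyclic exchange of Chaudhury, Kavitha, Mehlhorn and Sgouritsa \cite{CKMS21} applies. The exchange creates only minimal envied sets, so fairness is preserved with no case analysis. Two ingredients come from the three-value proof of \cite{AFS24}: a bound on the size of bundles, and the idea of treating all bundle values in one particular interval as equally good.

\subsection{Further Related Work}

Theorem~\ref{thm:main} has since been strengthened. The bound of seven agents was raised to eight in \cite{FKW26}, and exact EFX allocations on multigraphs were obtained in \cite{AAM+26}. Most recently, Afshinmehr et al.\ \cite{AAA+26} announced a strongly polynomial algorithm for $1/\sqrt2$-EFX on all additive instances, which implies Theorem~\ref{thm:main}. An earlier version of that paper \cite{HV26} obtains the factor $0.6477$ in about 35 pages, using a maximum-product matching, prices, and a generalized completion procedure. Of the later version we have seen only the abstract, so we cannot compare its proof with ours in detail. We claim no new guarantee, and none of the cited results is assumed below.

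\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. A \emph{partial allocation} $\X=(X_i)_{i\in N}$ consists of disjoint, possibly empty, \emph{bundles} $X_i\subseteq M$. The goods in no bundle form the \emph{pool} $P$, and $\X$ is \emph{complete} if $P=\emptyset$. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$.

\subsection{Valuations and Fairness}

Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. In a \emph{$3$-value instance} there are numbers $a\ge b\ge c\ge0$ such that every $v_i(g)$ lies in $\{a,b,c\}$. In a \emph{multigraph instance} the agents are the vertices of a multigraph, the goods are its edges, and only the endpoints of a good may value it positively.

\begin{definition}[$2/3$-EFX]
A partial allocation $\X$ is \emph{$2/3$-EFX} if $v_i(X_j-g)\le\frac32 v_i(X_i)$ for all $i,j\in N$ and all $g\in X_j$.
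\end{definition}

The removed good may have value zero. For $i=j$ the inequality always holds.

\begin{definition}[Critical and contested goods]
A good $g\in P$ is \emph{critical} for $i$ if $v_i(g)>\frac12v_i(X_i)$. It is \emph{contested} if it is critical for at least two agents.
\end{definition}

\subsection{Envy Graphs}

The \emph{ordinary envy graph} has an edge $i\to j$ whenever $v_i(X_j)>v_i(X_i)$. We need it only in Lemma~\ref{lem:complete}. Everywhere else we use the following variant.

\begin{definition}[Proxy values, levels, and the graph $G$]
Let
\[
w_i(S)=\begin{cases}\frac23\,v_i(S)&\text{if }|S|\le1,\\[2pt] v_i(S)&\text{if }|S|\ge2.\end{cases}
\]
The \emph{level} of agent $i$ is $\ell_i=w_i(X_i)$. The graph $G$ has an edge $i\to j$ whenever $w_i(X_j)>\ell_i$. A good $g$ is \emph{light} if $w_i(\{g\})\le\ell_i$, that is, $v_i(g)\le\frac32\ell_i$, for every agent $i$.
\end{definition}

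Each $w_i$ is monotone under inclusion, and $\ell_i\le v_i(X_i)$. A \emph{source} is a vertex with no incoming edge. Paths are simple and may have length zero, so every agent is reachable from herself.

\subsection{Basic Operations}

Two standard operations apply to either graph.
\begin{itemize}
\item[-] To \emph{resolve a cycle}, give each agent on it the bundle of her successor. The collection of bundles is unchanged and these agents move to bundles they strictly prefer. Hence at most $n^2$ cycles can be resolved in a row.
\item[-] To \emph{resolve a path from $j$ to $i$ with a set $Z\subseteq X_j\cup P$}, give $Z$ to $i$ and give every other agent on the path the old bundle of her successor. The goods of the old $X_j$ outside $Z$ return to the pool.
\end{itemize}

\section{The Basic Algorithm}\label{sec:basic}

The \emph{basic algorithm} starts with empty bundles and repeatedly executes the first applicable step below, until none applies.

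\begin{description}
\item[Step 1.] Suppose that $G$ has a path from $j$ to $i$, and that some $Z\subseteq X_j\cup P$, consisting of a single good or of two light goods, has $w_i(Z)>\ell_i$. Resolve the path with $Z$.
\item[Step 2.] If $G$ has a cycle, resolve it.
\item[Step 3.] If $P\neq\emptyset$ and some source $s$ has $|X_s|\le1$, add a good from the pool to $X_s$.
\end{description}

Each step can be tested and executed in polynomial time. Call a partial allocation \emph{stable} if none of Steps 1--3 applies and every good in a bundle of size at least two is light.

\begin{lemma}\label{lem:basic}
Steps 1--3 lower no level, and every new bundle they create is a single good or a pair of light goods. The basic algorithm stops after $O(nm^2)$ steps. Its output is stable and $2/3$-EFX, and its bundles have size at most two.
\end{lemma}

\begin{proof}
Whenever the bundle of an agent $i$ changes, the pair $(\ell_i,|X_i|)$ increases lexicographically. So levels never fall, and light goods stay light. Step 1 creates a bundle of the stated form, and Step 2 creates none. When Step 3 is executed, every pool good $g$ is light, since otherwise Step 1 would apply with $j=i$ and $Z=\{g\}$. The good in $X_s$, if there is one, is light because $s$ is a source. This proves the first sentence.

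In the basic algorithm no agent holds the same bundle twice, and there are $O(m^2)$ possible bundles. This bounds the number of steps. Deleting a good from a bundle leaves either nothing or one light good, so the output is $2/3$-EFX.
\end{proof}

The next lemma allows bundles of any size, as Section~\ref{sec:three} will require.

\begin{lemma}\label{lem:stable}
Let $\X$ be stable with $P\ne\emptyset$.
\begin{itemize}
\item[(a)] Every agent is reachable from a source. Every source $s$ has $|X_s|\ge2$, and $v_i(X_s)\le\ell_i$ for all $i$.
\item[(b)] If $|X_j|\ge2$ and $i$ is reachable from $j$, then any two goods of $X_j\cup P$ are together worth at most $\ell_i$ to $i$.
\item[(c)] If $g$ is critical for $i$ and $|X_i|\le2$, then $|X_i|=1$, $v_i(g)\le\ell_i=\frac23v_i(X_i)$, and $i$ has no other critical good.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because Steps 2 and 3 do not apply. Since Step 1 does not apply, all pool goods are light. So in (b) all goods of $X_j\cup P$ are light, and a pair worth more than $\ell_i$ would trigger Step 1.

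For (c), an agent with an empty bundle would be a source, so $X_i\neq\emptyset$ by (a). If $|X_i|=2$, then $g$ and the better good of $X_i$ are together worth more than $v_i(X_i)=\ell_i$, contrary to (b) with $j=i$. Hence $|X_i|=1$. Now apply (b) to a source from which $i$ is reachable. This gives $v_i(g)\le\ell_i$. It also rules out two critical goods, whose total value would exceed $v_i(X_i)$.
\end{proof}

\section{$2/3$-EFX for Multigraphs and for Few Agents}\label{sec:two}

\subsection{Key Lemmata}

The first lemma is envy-cycle elimination \cite{LMMS04} with a careful choice of source. It merges two completion lemmas, from \cite{MS23} and \cite{AFS24}.

\begin{lemma}\label{lem:complete}
From a $2/3$-EFX partial allocation with no contested good, a complete $2/3$-EFX allocation can be computed in polynomial time.
\end{lemma}

\begin{proof}
We show how to allocate one pool good $g$ while keeping both hypotheses. Resolve cycles in the ordinary envy graph until it is acyclic. Choose an agent $i$ such that $g$ is critical for nobody else, and a path in that graph from a source $s$ to $i$. Put $Z=X_s+g$. Every agent $k\ne i$ has
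\[
v_k(Z)=v_k(X_s)+v_k(g)\le\tfrac32v_k(X_k).
\]
If $v_i(Z)>v_i(X_i)$, resolve the path with $Z$. Otherwise give $Z$ to $s$. In both cases $i$ now values her bundle at least as much as $Z$.

No agent's value falls during these operations. Thus no good becomes critical for a new agent, and all comparisons with old bundles remain valid. The only new bundle is $Z$, which we have checked.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\X$ be stable and $2/3$-EFX with $P\neq\emptyset$, and suppose that no agent with three or more goods has a critical good. Suppose that we are given an assignment of the contested goods to sources of $G$ in which no agent has positive value for two goods assigned to the same source. Then a complete $2/3$-EFX allocation can be computed in polynomial time. In particular, this is so if there are at least as many sources as contested goods.
\end{lemma}

\begin{proof}
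For every agent $i$, source $s$ and pool good $g$,
\[
v_i(X_s)+v_i(g)\le\tfrac32v_i(X_i).
\]
If $g$ is not critical for $i$, this follows from Lemma~\ref{lem:stable}(a). If it is critical, then parts (a) and (c) bound the left side by $2\ell_i=\frac43v_i(X_i)$.

So the allocation remains $2/3$-EFX when each source receives the goods assigned to her. No contested good is left, and Lemma~\ref{lem:complete} applies.
\end{proof}

\subsection{$2/3$-EFX for Multigraph Instances}

\begin{theorem}\label{thm:multi}
For every multigraph instance, a complete $2/3$-EFX allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Run the basic algorithm. If the pool is empty, we are done. Otherwise, a contested good is critical for both of its endpoints and worthless to everybody else. By Lemma~\ref{lem:stable}(c), each agent therefore has positive value for at most one contested good. Assign all contested goods to one source and apply Lemma~\ref{lem:spread}.
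\end{proof}

\subsection{$2/3$-EFX for at Most Seven Agents}

\begin{theorem}\label{thm:seven}
For every instance with $n\le7$, a complete $2/3$-EFX allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Run the basic algorithm, and assume again that the pool is nonempty. Let $C$ be the set of contested goods and $\sigma\ge1$ the number of sources. By Lemma~\ref{lem:stable}, a source has no critical good and any other agent has at most one. Hence $2|C|+\sigma\le7$. If $|C|\le\sigma$, apply Lemma~\ref{lem:spread}.

Otherwise $\sigma=1$ and $|C|\in\{2,3\}$. Let $s$ be the source. All agents are reachable from $s$, so by Lemma~\ref{lem:stable}(b) each agent $i$ values every pair in $X_s\cup C$ at most $\ell_i$. Let $Y$ be $X_s\cup C$ with one good deleted, and let $i\neq s$.
\begin{itemize}
\item[-] If $|C|=2$, then $|Y|=3$. Summing over the three pairs in $Y$ gives $v_i(Y)\le\frac32\ell_i\le\frac32v_i(X_i)$.
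\item[-] If $|C|=3$, then $|Y|=4$. Six agents have critical goods, so $i$ is one of them and holds a single good. Thus $v_i(Y)\le2\ell_i=\frac43v_i(X_i)$.
\end{itemize}
We can therefore give all of $C$ to $s$ and finish with Lemma~\ref{lem:complete}.
\end{proof}

\section{$2/3$-EFX for Three Values}\label{sec:three}

\begin{theorem}\label{thm:three}
For every $3$-value instance, a complete $2/3$-EFX allocation can be computed in polynomial time.
\end{theorem}

We first see that the basic algorithm suffices outside one range of values.

\begin{lemma}\label{lem:range}
Suppose that, in a stable allocation, $g$ is critical for an agent $i$ with $|X_i|\le2$. Then $X_i$ is a single good of value $a$, $v_i(g)=b$, and
\begin{equation}\label{eq:range}
b>\tfrac12a,\qquad b+c\le\tfrac23a.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}(c), $X_i=\{x\}$ for some good $x$. Let $h$ be a good held by a source from which $i$ is reachable. We have $v_i(g)>\frac12v_i(x)$, and $v_i(g)+v_i(h)\le\frac23v_i(x)$ by Lemma~\ref{lem:stable}(b). These inequalities force $v_i(h)<v_i(g)<v_i(x)$, so the three numbers are $c$, $b$ and $a$.
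\end{proof}

If \eqref{eq:range} fails, the output of the basic algorithm thus has no critical good, and Lemma~\ref{lem:complete} proves Theorem~\ref{thm:three}. From now on we assume \eqref{eq:range} and scale the values so that $a=1$. Note that $0\le c<\frac16$.

\subsection{The Algorithm for $b>1/2$ and $b+c\le2/3$}

We will now create larger bundles, and their owners may later have to trade them for slightly worse pairs. To keep such a trade from counting as a loss, define
\[
\rho(x)=\begin{cases}1+b&\text{if }1+b\le x<2,\\ x&\text{otherwise.}\end{cases}
\]
This function is nondecreasing, and $\frac23x\le\rho(x)\le x$ for $x\ge0$. The \emph{rank} of agent $i$ is $\rho(\ell_i)$. She \emph{covets} a set $S$ if $\rho(w_i(S))>\rho(\ell_i)$, and a set is \emph{coveted} if some agent covets it. Supersets of coveted sets are coveted, so an inclusion-minimal coveted subset can be found by deleting goods one at a time.

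No set of at most two goods has value strictly between $1+b$ and $2$. For such a set $\rho(w_i(S))=w_i(S)$, and hence
\begin{equation}\label{eq:small}
\text{if }|S|\le2,\text{ then $i$ covets $S$ exactly when }w_i(S)>\ell_i.
\end{equation}
In particular, a good $g$ is light exactly when $\{g\}$ is not coveted.

The \emph{extended algorithm} starts with empty bundles and repeatedly executes the first applicable step among Steps 1--3 and the following two, until none applies.

\begin{description}
\item[Step 4.] If an agent $i$ with $|X_i|\ge3$ has a critical good $g$, replace $X_i$ by $\{g,h\}$, where $h$ is her favorite good in $X_i$.
\item[Step 5.] If there are more contested goods than sources, choose a different contested good $g_s$ for each source $s$.
\begin{itemize}
\item[(a)] If $X_s+g_s$ is not coveted for some source $s$, add $g_s$ to $X_s$ for one such $s$.
\item[(b)] Otherwise, for each source $s$ choose an inclusion-minimal coveted set $Z_s\subseteq X_s+g_s$ and an agent $p(s)$ who covets it. For every other agent $j$, put $Z_j=X_j$ and choose an edge $p(j)\to j$ of $G$. The map $p\colon N\to N$ has a cycle, possibly a fixed point. For each $j$ on this cycle, replace the bundle of $p(j)$ by $Z_j$.
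\end{itemize}
\end{description}

Goods left without an owner return to the pool. Step 5(b) yields a partial allocation because the sets $Z_j$, $j\in N$, are pairwise disjoint, no $Z_j$ meets a bundle other than $X_j$, and $p$ permutes the agents on the cycle.

\subsection{Correctness and Running Time}

We maintain two properties:
\begin{itemize}
\item[(P1)] No proper subset of a bundle is coveted.
\item[(P2)] Every bundle $X_j$ satisfies $b+(|X_j|-2)\,c\le\frac23$.
\end{itemize}
By (P1), the goods in bundles of size at least two are light. So the allocation is stable whenever Steps 1--3 do not apply. Property (P1) also implies $2/3$-EFX. Indeed, let $Y=X_j-g$. If $|Y|\le1$, then $Y$ is empty or a light good. Otherwise
\[
v_i(Y)=w_i(Y)\le\tfrac32\rho(w_i(Y))\le\tfrac32\rho(\ell_i)\le\tfrac32v_i(X_i).
\]

\begin{lemma}\label{lem:trade}
If (P1) and (P2) hold when Step 4 is executed, then $v_i(g)=1$, and $i$ has rank $1+b$ both before and after the step.
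\end{lemma}

\begin{proof}
Since $g$ is critical, Lemma~\ref{lem:stable}(b) with $j=i$ gives
\[
v_i(g)+v_i(h)\le\ell_i<2v_i(g).
\]
Thus $v_i(h)<v_i(g)$, and so $\ell_i\ge v_i(g)\ge b$. If $v_i(h)=c$, then (P2) gives $\ell_i=|X_i|\,c\le\frac23-b+2c<\frac12$, a contradiction. Hence $v_i(h)=b$ and $v_i(g)=1$. The level of $i$ lies in $[1+b,2)$ before the step and equals $1+b$ after it.
\end{proof}

\begin{lemma}\label{lem:invariant}
The extended algorithm maintains (P1) and (P2) and never lowers a rank. Every execution of Step 1 or Step 5(b) raises some rank.
\end{lemma}

\begin{proof}
Both properties hold initially. Assume that they hold before a step. Step 4 preserves all ranks by Lemma~\ref{lem:trade}, and the other steps lower no level. Step 1 raises the rank of $i$ by \eqref{eq:small}. In Step 5(b) the cycle of $p$ contains a source $s$, because $G$ is acyclic, and the rank of $p(s)$ rises.

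As ranks do not fall, a set that is not coveted stays so. It remains to check the new bundles. Those created by Steps 1--4 are single goods or pairs of light goods, and they satisfy both properties.

Let $Z\subseteq X_s+g_s$ be a bundle created by Step 5; in what follows, levels are those before the step. By construction no proper subset of $Z$ is coveted, which gives (P1). For (P2) we may assume $|Z|\ge3$. We have $g_s\in Z$: this is clear in case (a), and in case (b) it holds because no subset of a source's bundle is coveted. Let $g_s$ be critical for agent $i$. Since Step 4 did not apply, Lemma~\ref{lem:range} gives $\ell_i=\frac23$ and $v_i(g_s)=b$. Delete from $Z$ one good other than $g_s$, and call the result $Y$. Agent $i$ does not covet $Y$, and $|Y|\ge2$, so $\rho(v_i(Y))\le\frac23$. By the definition of $\rho$ this means $v_i(Y)\le\frac23$. Since $v_i(Y)\ge b+(|Z|-2)\,c$, property (P2) follows.
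\end{proof}

\begin{lemma}\label{lem:time}
The extended algorithm stops in polynomial time.
\end{lemma}

\begin{proof}
Each step takes polynomial time. An agent's rank is determined by how many goods of each value she holds, so ranks rise at most $n(m+1)^3$ times in total. It suffices to bound the length of a sequence of consecutive steps in which no rank changes. Such a sequence uses only Steps 2, 3, 4 and 5(a).

Within the sequence, Step 4 never comes after Step 5(a). Indeed, when Step 5(a) is executed, only agents holding a single good have critical goods. An agent of rank $1+b$ holds at least two goods, of total value less than $2$, so she values no pool good at $1$. Steps 2, 3 and 5(a) return nothing to the pool, so this remains true. By Lemma~\ref{lem:trade}, Step 4 cannot be executed.

Step 4 reduces the number of bundles of size at least three, while Steps 2 and 3 leave this number unchanged. So Step 4 occurs at most $n$ times in the sequence. It is the only step there that returns goods to the pool, so Steps 3 and 5(a) occur at most $(n+1)m$ times. Finally, Step 2 occurs at most $n^2$ times in a row.
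\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have already dealt with the case where \eqref{eq:range} fails. Otherwise, run the extended algorithm. By Lemmas~\ref{lem:invariant} and~\ref{lem:time}, it returns a stable $2/3$-EFX partial allocation in polynomial time. If the pool is empty, we are done. If not, then no agent with three or more goods has a critical good, since Step 4 does not apply. There are at least as many sources as contested goods, since Step 5 does not apply. Lemma~\ref{lem:spread} completes the allocation.
\end{proof}

\section{Conclusion and Discussion}

All three parts of Theorem~\ref{thm:main} rest on the fact that a source of a stable allocation has room for one contested good. For multigraphs and seven agents, a surplus of contested goods fits on a single source. For three values, a surplus yields an improvement.

Our argument does not extend as it stands to all additive valuations. It relies on Lemma~\ref{lem:trade}, which lets the owner of a large bundle switch to a pair containing her critical good with no loss of rank. In general a bundle may consist of many small goods, and every such pair may be worth less than $2/3$ of it. It would be interesting to find a replacement for Step 4 that gives an equally short proof in that generality.

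\end{document}
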